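\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Weakly Modular and Bridged Graphs:\\ Diameter and all Eccentricities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dragan and Ducoffe approximated all eccentricities of $\alpha_i$-metric graphs, where gluing two shortest paths along an edge loses at most $i$. Such graphs are tree-like. We obtain exact or almost exact eccentricities in classes that are far from trees, and where this loss is unbounded. First, let $G$ be a weakly modular graph with $m$ edges in which the shortest paths from one vertex to another begin with at most $q$ different edges. We compute all eccentricities of $G$ exactly in $q^{O(q)}m$ expected time. This extends the linear-time algorithms known for plane triangulations with inner degrees at least $6$ and for median graphs of bounded dimension, and it covers all bridged graphs of bounded clique number. Second, for every weakly bridged graph, with no restriction on its cliques, we compute all eccentricities with an additive one-sided error of at most $1$ in deterministic $O(m^{1.99})$ time. This class contains the chordal, the $(\alpha_1,\Delta)$-metric and the bridged graphs. Removing the error would solve {\sc Disjoint Sets} within the same time.
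\medskip

{\it Keywords:} metric graph classes; weakly modular graphs; bridged graphs; $\alpha_1$-metric; diameter; vertex eccentricity; representative families.
\end{abstract}

\section{Introduction}

In a tree, a walk that never turns back is a shortest path. For this reason all eccentricities of a tree can be found in two passes, in which each vertex remembers its two deepest branches. We ask how far from trees such a local approach can work.

Graphs $G=(V,E)$ are finite, simple, connected and unweighted, with $n$ vertices and $m$ edges. We write $d$ for the distance, $I(u,v)$ for the set of vertices on shortest $(u,v)$-paths, and $S_k(u,v)=\{x\in I(u,v):d(u,x)=k\}$. The set $N[S]$ consists of $S$ and its neighbors. The \emph{eccentricity} of $v$ is $e(v)=\max_u d(u,v)$, and $F(v)$ is the set of vertices attaining it. The largest and the smallest eccentricities are $diam(G)$ and $rad(G)$.

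Let $av$ be an edge with $a\in I(u,v)$ and $v\in I(a,z)$. A graph is \emph{$\alpha_i$-metric}~\cite{YuCh} if the \emph{defect} $d(u,a)+1+d(v,z)-d(u,z)$ of such a quadruple is always at most $i$. Dragan and Ducoffe~\cite{DD} used this property to approximate all eccentricities within $O(i)$ in linear time. They asked whether a vertex of eccentricity at least $diam(G)-1$ can be found in linear time when $i=1$. However, $\alpha_i$-metric graphs have Gromov hyperbolicity $O(i+1)$~\cite{DD2}. Thus even the square grids and the triangular grids have unbounded defect.

We work with \emph{weakly modular} graphs~\cite{BaCh,CCHO}, which satisfy the following two conditions for every vertex $u$.
\begin{description}
\item[Triangle condition:] if $x,y$ are adjacent and $d(u,x)=d(u,y)=k$, then they have a common neighbor at distance $k-1$ from $u$.
\item[Quadrangle condition:] the same holds if $d(x,y)=2$, $d(u,x)=d(u,y)=k$, and $x,y$ have a common neighbor at distance $k+1$ from $u$.
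\end{description}
Chordal, distance-hereditary, Helly, median and modular graphs are all weakly modular. A weakly modular graph is \emph{weakly bridged} if it has no induced $C_4$~\cite{ChOs}, and \emph{bridged} if it has no induced $C_5$ either. Equivalently, bridged graphs are the graphs whose only isometric cycles are triangles. Weakly bridged graphs include the \emph{$(\alpha_1,\Delta)$-metric} graphs, that is, the $\alpha_1$-metric graphs satisfying the triangle condition.

Our basic object is the set of first steps from $v$ towards $u$:
$$\pi_v(u)=N(v)\cap I(v,u).$$
We call $\max_{u,v}|\pi_v(u)|$ the \emph{dimension} of $G$. For a median graph this is the largest dimension of a hypercube in it. For a weakly bridged graph it is smaller than the clique number. It is additive under Cartesian products.

\medskip\noindent
{\bf Related work on eccentricities in metric graph classes.}
The diameter problem on split graphs, which are chordal, already contains the {\sc Disjoint Sets} problem~\cite{BCH}. This was traditionally turned into a lower bound through the Strong Exponential Time Hypothesis, whose refutation has recently been announced (see~\cite{Chu}). Our results use no complexity hypothesis.

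Exact algorithms have been designed one class at a time. The diameter and the center can be found in linear time in plane triangulations with inner degrees at least $6$, and in plane quadrangulations with inner degrees at least $4$~\cite{CDV}. Both classes have dimension at most $2$. All eccentricities can be found in linear time in median graphs of bounded dimension~\cite{BH}, in quasilinear time in all median graphs~\cite{BDH}, and in $O(m\sqrt n)$ time in Helly graphs~\cite{DDG}. These algorithms rely on planarity, convex halfspaces or the Helly property. For weakly bridged graphs, subquadratic algorithms are known for finding one central vertex~\cite{CCDDV}.

In chordal graphs, an additive error of $1$ is achievable in linear time for the diameter~\cite{DNB}, and in $O(m\log n)$ time for all eccentricities~\cite{DuDr}. For all eccentricities of $(\alpha_1,\Delta)$-metric graphs, error $3$ is obtained in linear time in~\cite{DD}. Other bounds grow with the hyperbolicity~\cite{CDEHV} or with the Helly-gap~\cite{DrGu}, and both parameters are unbounded on bridged graphs. Small separators are not available either, since adding a universal vertex to any graph of girth at least $6$ gives a $K_4$-free bridged graph. To our knowledge, no truly subquadratic algorithm was known for the exact diameter of $K_4$-free bridged graphs, or for the diameter of bridged graphs up to any additive constant.

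\medskip\noindent
{\bf Our Contribution.}
Section~\ref{sec:wm} treats all weakly modular graphs. There, the sets $\pi_v(u)$ and $\pi_v(z)$ decide whether $v\in I(u,z)$. We show that in dimension $q$ it is enough for $v$ to remember $q^{O(q)}$ vertices $u$, whatever its degree. Two passes over a BFS ordering then give {\em all eccentricities exactly in $q^{O(q)}m$ expected time} (Theorem~\ref{th:exact}).

Section~\ref{sec:wb} treats weakly bridged graphs of arbitrary dimension. Although their defect is unbounded, we show that each violation of the $\alpha_1$-metric property has a local witness. Near vertices of small degree there are few witnesses, so a short list of candidates contains one with defect at most $1$. This gives {\em all eccentricities up to an additive error of $1$ in $O(m^{1.99})$ time} (Theorem~\ref{th:appr}). We thus reach the accuracy asked for in~\cite{DD}, for all vertices at once and without hyperbolicity. The question of~\cite{DD} itself, which concerns linear time and all $\alpha_1$-metric graphs, is not settled here.

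\section{General case of weakly modular graphs}\label{sec:wm}

In this section $G$ is weakly modular. Together, the two defining conditions give:
\begin{equation}\label{eq:Q}
\mbox{two distinct vertices of $\pi_v(u)$ have a common neighbor in $S_2(v,u)$.}
\end{equation}
We also use the classical description of quasi-medians.

\begin{lemma}[\cite{Ch89}; see also~\cite{BaCh,CCHO}]\label{lm:qm}
For all $x_1,x_2,x_3\in V$ there are $x_1',x_2',x_3'\in V$ and $k\ge0$ such that, whenever $\{i,j,l\}=\{1,2,3\}$, we have $d(x_i',x_j')=k$, $d(x_i,x_j)=d(x_i,x_i')+k+d(x_j',x_j)$, and every vertex of $I(x_i',x_j')$ is at distance $k$ from $x_l'$.
\end{lemma}

The next two lemmas are simple consequences of these facts.

\begin{lemma}\label{lm:step}
Let $v'\in N(v)$. Then $d(u,v')>d(u,v)$ if and only if $v'\notin N[\pi_v(u)]$. In this case,
$\pi_{v'}(u)=\{v\}\cup\bigcup_{a\in\pi_v(u)}\bigl(N(a)\cap N(v')\bigr).$
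\end{lemma}
\begin{proof}
Every vertex of $N[\pi_v(u)]$ is within distance $d(u,v)$ of $u$. Conversely, if $d(u,v')\le d(u,v)$, then $v'$ lies in $\pi_v(u)$ or, by the triangle condition, has a neighbor there. In the formula, the inclusion $\supseteq$ is immediate. For $\subseteq$, apply~(\ref{eq:Q}) to $v$ and any other vertex of $\pi_{v'}(u)$. \qed
\end{proof}

\begin{lemma}\label{lm:glue}
We have $v\in I(u,z)$ if and only if $\pi_v(u)\cap N[\pi_v(z)]=\emptyset$.
\end{lemma}
\begin{proof}
If $v\in I(u,z)$, then every vertex of $\pi_v(u)$ is at distance $2$ from every vertex of $\pi_v(z)$. Otherwise, apply Lemma~\ref{lm:qm} to $v,u,z$, obtaining $v',u',z'$ and $k$. If $v'\ne v$, then $\emptyset\neq\pi_v(v')\subseteq\pi_v(u)\cap\pi_v(z)$. If $v'=v$, then $k\ge1$, and we take $b\in\pi_v(z')\subseteq\pi_v(z)$. As $d(b,u')=k$, we get $d(b,u)\le d(v,u)$. So $b\in N[\pi_v(u)]$ by Lemma~\ref{lm:step}. \qed
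\end{proof}

\subsection{Shortest paths and breadth-first search}

Run a BFS from a vertex $c$, and write $x<y$ if $x$ is discovered before $y$. The \emph{level} of $x$ is $h(x)=d(c,x)$, and $P(x)=\pi_x(c)$ is its set of \emph{predecessors}. The following is a special case of the theorem of~\cite{CCHO} that BFS orderings are distance-preserving. We include a short proof.

\begin{lemma}\label{lm:bfs}
If $x<y$, $h(x)=h(y)$ and $d(x,y)=2$, then $x$ and $y$ have a common neighbor $w<y$.
\end{lemma}
\begin{proof}
By induction on $j$, any BFS has this property: if $a<b$, $d(a,a')\le j$, and $b'$ is a descendant of $b$ at depth $j$ below it in the BFS-tree, then $a'<b'$.

Let $r$ be the nearest common ancestor of $x$ and $y$ in that tree, let $k=d(r,x)$, and let $r_1,r_2$ be the children of $r$ towards $x,y$. Then $r_1<r_2$. Hence all vertices within distance $k-1$ of $r_1$ precede $y$, and $d(r_1,y)\in\{k,k+1\}$.

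If $d(r_1,y)=k$, then $x\notin I(r_1,y)$. Lemma~\ref{lm:glue} gives $w\in\pi_x(y)\cap N[\pi_x(r_1)]$. As $d(r_1,w)\le k-1$, we have $w<y$.

If $d(r_1,y)=k+1$, then the tree path $r_1=x_0,\dots,x_{k-1}=x$ begins a shortest $(r_1,y)$-path. We find $w_i\in\pi_{x_i}(y)$ with $d(r,w_i)\le i$, starting from $w_0=r$. Since $d(r,x_{i+1})=i+2$, the vertices $w_i,x_{i+1}\in\pi_{x_i}(y)$ are distinct, and~(\ref{eq:Q}) provides $w_{i+1}$. Finally, $w_{k-1}$ is a common neighbor of $x$ and $y$ on a smaller level. \qed
\end{proof}

\begin{lemma}\label{lm:shape}
Let $u,z\in V$, and let $\ell$ be the smallest level in $I(u,z)$. There is a shortest $(u,z)$-path whose level decreases at each step until it equals $\ell$, then stays equal to $\ell$, and then increases at each step. Moreover, its vertices first decrease and then increase in the order $<$. Any of these parts may be empty.
\end{lemma}
\begin{proof}
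Take $x\in I(u,z)$ with $h(x)=\ell$. Apply Lemma~\ref{lm:qm} to $c,u,x$, obtaining $c',u',x'$. Since $x'\in I(c,x)\cap I(u,z)$, we have $x'=x$. Thus all vertices of $I(u',x)$ have level at most $\ell$, and so exactly $\ell$. As $u'\in I(u,c)$, the level decreases at each step of a shortest $(u,u')$-path. The same argument between $z$ and $x$ completes a path with the required levels.

Suppose three consecutive vertices on level $\ell$ have their middle one last in the order. Replace it by the earlier vertex given by Lemma~\ref{lm:bfs}. The new vertex lies in $I(u,z)$, so it has level $\ell$ too. After finitely many replacements, no inner vertex of the path comes after both of its neighbors. \qed
\end{proof}

From now on, $q\ge2$ is a given upper bound on the dimension. In particular, $|P(x)|\le q$, and two nonadjacent vertices have at most $q$ common neighbors. Adjacency tests and table look-ups take constant time, by perfect hashing. This is our only use of randomness.

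\begin{lemma}\label{lm:table}
After $O(qm)$ expected preprocessing time, given $a,b$ with $d(a,b)=2$ and $P(a)\cap P(b)=\emptyset$, we can list $N(a)\cap N(b)$ in $q^{O(1)}$ time.
\end{lemma}
\begin{proof}
For all $x\in V$, $p\in P(x)$ and $y\in N(x)\setminus N[p]$, put $x$ in a list $L(p,y)$. There are at most $2qm$ entries, and at most $q$ in each list. Let $x\in N(a)\cap N(b)$. If $x,a,b$ are not all on one level, then $x\in P(a)\cup P(b)\cup L(a,b)\cup L(b,a)$. Otherwise, the triangle condition gives $p\in P(x)\cap P(b)$. As $p\notin P(a)$, we have $x\in L(p,a)$. So there are $O(q^2)$ candidates to test. \qed
\end{proof}

\subsection{Small representative families}

Representative families for set disjointness go back to~\cite{Bol,Mon}. Lemma~\ref{lm:glue} asks instead for disjointness from a neighborhood, which may be large. The next lemma handles this. It is in the spirit of the semi-ladder bounds of~\cite{FPST} and of the kernels for $c$-closed graphs in~\cite{KKS}.

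\begin{lemma}\label{lm:rep}
Let $v\in V$, and let $\mathcal F$ be a list of weighted subsets of $N(v)$, each of size at most $q$. In $q^{O(q)}(|\mathcal F|+\deg v)$ time we can find a sublist $\mathcal R$ of size $q^{O(q)}$ with the following property. For every $\sigma\subseteq N(v)$ with $|\sigma|\le q$, if some member of $\mathcal F$ is disjoint from $N[\sigma]$, then $\mathcal R$ contains such a member of maximum weight.
\end{lemma}
\begin{proof}
We work in the subgraph induced by $N(v)$, and break ties by position in the list. Put $s=2q^4$. We use a recursive search. A call receives a sublist $\mathcal F'$, a set $A$ contained in all its members, and a set $W$. Initially these are $\mathcal F,\emptyset,\emptyset$.

The call repeatedly picks the heaviest unpicked $\pi\in\mathcal F'$ such that $\pi\setminus A$ is disjoint from its earlier picks. It stops after $s$ picks, or when there is no such $\pi$, and it adds the picks to $\mathcal R$. Let $X$ be the union of the picks, minus $A$, so that $|X|\le2q^5$. Add $X$ to $W$. If the depth is less than $3q$, make the following calls.
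\begin{enumerate}
\item[(a)] For each $a\in X$: keep the members containing $a$, and add $a$ to $A$.
\item[(b)] For each vertex $b$ with two nonadjacent neighbors in $W$: keep the members disjoint from $N[b]$.
\item[(c)] For each clique $T$ of the form $N[b]\cap X$ with $|T|\ge2q^3$: keep the members disjoint from $K_T=\bigcap_{x\in T}N[x]$.
\end{enumerate}

We first bound the number of calls. There are at most $q|W|^2=q^{O(1)}$ choices in (b). In (c), $K_T$ is a maximal clique, because two nonadjacent vertices of it would have $|T|>q$ common neighbors. It contains $b$, so $K_T\subseteq N[b]$ and $K_T\cap X=T$. The union of two distinct maximal cliques contains a nonadjacent pair, so they share at most $q$ vertices. Hence $2q^2$ different sets $T$ would cover at least $4q^5-\binom{2q^2}{2}q>|X|$ vertices. Thus each call has $q^{O(1)}$ children, and there are $q^{O(q)}$ calls. Each takes $q^{O(1)}(|\mathcal F|+\deg v)$ time, by scanning $\mathcal F'$ and $N(v)$.

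Now let $\pi^*$ be the heaviest member disjoint from $N[\sigma]$. Consider a call with $\pi^*\in\mathcal F'$ that does not pick $\pi^*$. If $\pi^*$ meets $X$, follow (a) for a vertex of $\pi^*\cap X$. Otherwise $\pi^*$ was eligible throughout, so there were $s$ picks, all heavier than $\pi^*$. Each of them meets $N[\sigma]$, and does so outside $A\subseteq\pi^*$. Therefore $|X\cap N[\sigma]|\ge s$, and we can choose $b\in\sigma$ with $|N[b]\cap X|\ge2q^3$. Follow (b) for $b$ if possible. If not, $N[b]\cap X$ is a clique, and we follow (c). In all cases $\pi^*$ is kept.

Along this branch, (a) occurs at most $q$ times, since $A\subseteq\pi^*$ grows. After (b), the vertex $b$ is never chosen again. Suppose that $b$ led to (c) with a set $T$, and is chosen again later. Any $x'$ in the new set $N[b]\cap X$ is outside $K_T$, so $x'\notin N[x]$ for some $x\in T$. Then $x,x'\in W$ are nonadjacent neighbors of $b$, and (b) applies. So the branch has at most $3q$ steps, and some call on it picks $\pi^*$. \qed
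\end{proof}

\subsection{Computing all eccentricities in bounded dimension}\label{sec:alg}

The \emph{record} of $u$ at $v$ is the triple $(u,d(u,v),\pi_v(u))$. We view it as the set $\pi_v(u)$ with weight $d(u,v)$. We \emph{forward} a record with set $\pi$ from $v$ to a neighbor $v'\notin N[\pi]$ by adding $1$ to its weight and computing the new set from Lemma~\ref{lm:step}, as follows.
\begin{itemize}
\item If $v\in P(v')$, we scan $N(v')$, in $O(q\deg v')$ time.
\item If $v\notin P(v')$ and $P(a)\cap P(v')=\emptyset$ for all $a\in\pi$, we use Lemma~\ref{lm:table}.
\item In the remaining case the record is \emph{dropped}, that is, not sent to $v'$.
\end{itemize}

\begin{theorem}\label{th:exact}
Given $q\ge2$ and a weakly modular graph of dimension at most $q$, we can compute $e(z)$ and a vertex of $F(z)$, for all $z\in V$, in total expected time $q^{O(q)}m$, or deterministically in time $q^{O(q)}m\log n$.
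\end{theorem}
\begin{proof}
The algorithm makes two passes.
\begin{enumerate}
\item Visit the vertices $v$ in decreasing order. Collect the record $(v,0,\emptyset)$ and the records forwarded from $R_1(w)$, for all neighbors $w>v$. Reduce this list to $R_1(v)$ by Lemma~\ref{lm:rep}.
\item Visit the vertices $v$ in increasing order. Collect $R_1(v)$ and the records forwarded from $R_2(w)$, for all neighbors $w<v$. Reduce this list to $R_2(v)$.
\end{enumerate}
For each $z$, output the heaviest record of $R_2(z)$. A vertex $v$ receives $q^{O(q)}\deg v$ records, and only $q^{O(q)}$ of them come from predecessors. This proves the time bound. Binary search in place of hashing gives the deterministic bound.

Observe that in the first pass, the set of a record at $v$ lies on levels at least $h(v)$. Indeed, suppose this holds for a set $\pi$ forwarded from $v$ to $v'<v$. A predecessor of $v'$ in the new set would be adjacent to some $a\in\pi$. It would then lie in $P(a)\cap P(v')$, and the record would have been dropped.

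Fix $z$. Let $\ell$ be the smallest level in $\bigcup_{u\in F(z)}I(u,z)$, and choose $u\in F(z)$ attaining it. Let $u=v_0,\dots,v_k=z$ be the path of Lemma~\ref{lm:shape}, and let $v_j$ be its earliest vertex. Call the record of $u'$ at $v$ \emph{good} if $u'\in F(z)$ and $v\in I(u',z)$.

A list with a good record still has one after it is reduced. To see this, apply Lemma~\ref{lm:rep} with $\sigma=\pi_v(z)$. By Lemma~\ref{lm:glue}, we keep the record of a vertex $u''$ with $v\in I(u'',z)$ and $d(u'',v)\ge d(u',v)$.

We claim that $R_1(v_i)$ has a good record for $i\le j$, and $R_2(v_i)$ has one for $i\ge j$. The record $(u,0,\emptyset)$ is good. A good record of $u'$ at $v_i$ becomes a good record at $v_{i+1}$ unless it is dropped, so it remains to exclude dropping.
\begin{itemize}
\item If the level increases, then $v_i\in P(v_{i+1})$.
\item If the level decreases, we are in the first pass. Each $a\in\pi_{v_i}(u')$ has $h(a)>h(v_{i+1})$, so $P(a)\cap P(v_{i+1})=\emptyset$.
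\item If both vertices have level $\ell$, a vertex of $P(a)\cap P(v_{i+1})$ would lie in $\pi_{v_{i+1}}(u')\subseteq I(u',z)$. Its level is $\ell-1$, contrary to the choice of $\ell$.
\end{itemize}
Hence $R_2(z)$ has a record of weight $e(z)$. All weights are true distances, so the output is correct. \qed
\end{proof}

\begin{corollary}
All eccentricities, and thus the diameter and the set of all central vertices, can be computed in linear expected time in weakly bridged graphs of bounded clique number and in weakly modular graphs of bounded degree.
\end{corollary}

\section{Weakly bridged graphs}\label{sec:wb}

Now $G$ is weakly bridged, of arbitrary dimension. By~(\ref{eq:Q}) and the absence of an induced $C_4$, every set $\pi_v(u)$ is a clique. In particular, the common neighbors of two nonadjacent vertices form a clique.

\subsection{Gates and violations of the $\alpha_1$-metric property}

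If $d(u,v)\ge2$, a \emph{gate} of $u$ at $v$ is a vertex $g\in S_2(v,u)$ with $\pi_v(g)=\pi_v(u)$. If $d(u,v)\le1$, then $u$ is its own gate. Gates are a standard tool (see~\cite{ChOs,DD}); we recall the argument.

\begin{lemma}\label{lm:gate}
Every vertex has a gate at $v$. For a given $v$, one can assign gates to all vertices in $O(m)$ time.
\end{lemma}
\begin{proof}
Let $g\in S_2(v,u)$ maximize $|\pi_v(g)|$. Suppose $a\in\pi_v(u)\setminus\pi_v(g)$, and take $b\in\pi_v(g)$. By~(\ref{eq:Q}), $a$ and $b$ have a common neighbor $g'\in S_2(v,u)$. The vertices $g,g'\in\pi_b(u)$ are adjacent. For each $b'\in\pi_v(g)$, the cycle $(a,b',g,g')$ forces the edge $b'g'$. So $\pi_v(g')\supsetneq\pi_v(g)$, a contradiction.

To find such vertices $g$, run a BFS from $v$. Each $u$ with $d(u,v)\ge3$ takes the best of the gates assigned to its neighbors closer to $v$. \qed
\end{proof}

Yushmanov and Chepoi~\cite{YuCh} characterized $\alpha_1$-metric graphs, among graphs with convex disks, by one forbidden subgraph built on a $6$-wheel. We need to locate such a wheel relative to prescribed gates.

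\begin{lemma}\label{lm:viol}
Let $a\in\pi_v(u)$, $v\in\pi_a(z)$ and $d(u,z)\le d(u,v)+d(v,z)-2$. Let $g$ be a gate of $u$ at $v$, and $g'$ a gate of $z$ at $a$. Then there is a path $(g',y',y,g)$ with $g',y'\in S_2(a,z)$, $y\notin N[a]$ and $g\in N(a)$.
\end{lemma}
\begin{proof}
Put $l=d(u,a)$ and $k=d(v,z)$, so that $d(u,z)<l+k$. Lemma~\ref{lm:glue} gives $x\in\pi_v(u)$ with $d(x,z)\le k$. Then $x\ne a$, so $x$ is adjacent to $a$, and $x\in\pi_a(z)$. Both $\pi_v(u)$ and $\pi_a(z)$ thus have at least two vertices. Hence $g\in\pi_x(u)\cap N(a)$ and $g'\in\pi_x(z)$.

As $d(u,x)+d(x,z)=l+k$, Lemma~\ref{lm:glue} gives $y\in\pi_x(u)$ and $y'\in\pi_x(z)$ with $d(y,y')\le1$. These two sets are cliques, so $d(g,y)\le1$ and $d(g',y')\le1$. Also, $g',y'\in S_2(a,z)$.

Both $g$ and $y$ are at distance $l-1$ from $u$. So they are outside $N[v]$, and hence outside the clique $\pi_a(z)$. It follows that $d(g,z)\ge k+1$. Since $d(y',z)=k-1$, the sequence $(g,y,y')$ is a path and $d(y,z)=k$. Now $y\notin\pi_a(z)$ yields $y\notin N[a]$. Symmetrically, $(g',y',y)$ is a path. \qed
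\end{proof}

\subsection{Approximating all eccentricities in weakly bridged graphs}

We maintain for each $z$ the largest distance $\hat e(z)$ from $z$ found so far. In particular, every BFS updates all these values. An ordered pair $(u,z)$ is \emph{served} once $\hat e(z)\ge d(u,z)-1$. Our aim is to serve all pairs.

When working at a vertex $v$, we assign gates by Lemma~\ref{lm:gate}. For each gate $g$, let $u_g$ be a vertex furthest from $v$ among those assigned to $g$. For an integer $t\ge1$, call $g$ \emph{$t$-small} if all vertices of $\pi_v(g)$ have degree at most $t$. Such a vertex lies in at most $t$ sets $\pi_v(g)$. So there are at most $t\deg v+1$ gates that are $t$-small, and their sets have total size at most $t\deg v$.

\begin{lemma}\label{lm:low}
In $O(t^5m)$ time we can serve all pairs $(u,z)$ such that every vertex of $I(u,z)$ has degree at most $t$.
\end{lemma}
\begin{proof}
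Run the two passes of Section~\ref{sec:alg} on the vertices of degree at most $t$, with two changes. First, forward each record directly by Lemma~\ref{lm:step}, in $O(t^2)$ time, and discard it only if its new set has a vertex of degree above $t$. Second, reduce a list by keeping the heaviest record for each distinct set. At most $t^2+1$ records remain, so naive comparisons give the time bound.

Take the path of Lemma~\ref{lm:shape} for $u,z$. Forwarding depends only on the set of a record. By induction, each vertex $v$ of the path therefore gets a record with set $\pi_v(u)$ and weight at least $d(u,v)$. \qed
\end{proof}

Call $(u,z)$ \emph{$t$-clear after $v$} if $v\in I(u,z)$ and every vertex $w\in I(u,z)$ with $d(w,z)<d(v,z)$ has degree at most $t$.

\begin{lemma}\label{lm:compare}
Let $\Gamma$ be a set of gates at $v$. In $O(m+|\Gamma|\,t\deg v)$ time we can serve all pairs $(u,z)$ that are $t$-clear after $v$ and have the gate of $u$ in $\Gamma$.
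\end{lemma}
\begin{proof}
For each $g\in\Gamma$, mark the neighbors of $v$ that have degree at most $t$ and lie in $N[\pi_v(g)]$. Then find the $t$-small gates $g'$ for which $\pi_v(g')$ has no marked vertex. This takes $O(t\deg v)$ time. For each $g'$, remember such a $g$ maximizing $d(u_g,v)$. By Lemma~\ref{lm:glue}, $d(u_g,z)=d(u_g,v)+d(v,z)$ for all $z$ assigned to $g'$, and we update $\hat e(z)$. For a pair as in the statement, the gate of $z$ is $t$-small and the gate of $u$ is one of its candidates. \qed
\end{proof}

The next lemma is the only source of error.

\begin{lemma}\label{lm:gap}
If $\deg v\ge t^3$, then all pairs that are $t$-clear after $v$ can be served in $O(t^2(\deg v)^{2/3}m)$ time.
\end{lemma}
\begin{proof}
Put $Q=\lceil(\deg v)^{1/3}/t\rceil$. A BFS from $v$ serves the pairs $(v,z)$. At most $2m/Q$ gates have degree above $Q$, and we apply Lemma~\ref{lm:compare} to them. Call the other gates, except $v$, \emph{light}. Order them by nonincreasing $d(u_g,v)$.

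Go through the light gates in this order, and pick $g$ whenever $\pi_v(g)$ is disjoint from the sets of the earlier picks. Stop after $t^2+1$ picks or at the end of the list. Let $X$ be the union of the picked sets, so $|X|\le(t^2+1)Q$. Run a BFS from $u_g$ for every picked $g$. For each $a\in X$, do the same for the first $t^2Q+1$ light gates $g$ with $a\in\pi_v(g)$, or for all of them if there are fewer. The total time is $O(m(t\deg v/Q+t^4Q^2))$, as required.

Let $(u,z)$ be $t$-clear after $v$, and let the gate $g^*$ of $u$ be light.

\smallskip\noindent
{\sl Case 1: $\pi_v(u)\cap X=\emptyset$.}
Then $t^2+1$ gates were picked before $g^*$. The clique $\pi_v(z)$ consists of neighbors of $v$ of degree at most $t$, so $|N[\pi_v(z)]\cap N(v)|\le t^2$. Hence some picked $g$ has $\pi_v(g)\cap N[\pi_v(z)]=\emptyset$. By Lemma~\ref{lm:glue}, $d(u_g,z)\ge d(u,z)$.

\smallskip\noindent
{\sl Case 2: there is $a\in\pi_v(u)\cap X$.}
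If we ran a BFS from $u_{g^*}$, we are done by Lemma~\ref{lm:glue}. Otherwise, we ran a BFS from $u_g$ for $t^2Q+1$ light gates $g$ with $a\in\pi_v(g)$ and $d(u_g,v)\ge d(u,v)$. Suppose none of them serves $(u,z)$. Then Lemma~\ref{lm:viol} applies to each quadruple $u_g,a,v,z$, with one fixed gate $g'$ of $z$ at $a$.

The vertices of $S_2(a,z)$ lie in $I(u,z)$ and are closer to $z$ than $v$ is. So they have degree at most $t$, which leaves at most $t^2$ choices for $y$. For each $y$, the gate $g$ lies in the clique $N(y)\cap N(a)$. As $g$ has degree at most $Q$ and is also adjacent to $a$, this clique has at most $Q$ vertices. Thus there are at most $t^2Q$ gates $g$, a contradiction. \qed
\end{proof}

Lemma~\ref{lm:gap} is efficient when the degrees drop sharply after $v$. It remains to see that, when there is no such drop, Lemma~\ref{lm:compare} has few gates to compare.

\begin{theorem}\label{th:appr}
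There is a deterministic $O(m^{2-1/68})$-time algorithm which, given a weakly bridged graph, outputs for every vertex $z$ a value $\hat e(z)$ with $e(z)-1\le\hat e(z)\le e(z)$.
\end{theorem}
\begin{proof}
Put $t=\lceil m^{1/68}\rceil$, and perform the following steps.
\begin{enumerate}
\item Apply Lemma~\ref{lm:low} with parameter $t$.
\item At each $v$ with $\deg v>t^9$, apply Lemma~\ref{lm:gap} with parameter $t$.
\item At each $v$ with $\deg v>t^{57}$, apply Lemma~\ref{lm:gap} with parameter $t^9$.
\item At each $v$ with $t<\deg v\le t^9$, apply Lemma~\ref{lm:compare} with parameter $t$, taking for $\Gamma$ all $t^{57}$-small gates.
\end{enumerate}
Since $\sum_{\deg v>D}(\deg v)^{2/3}\le2m/D^{1/3}$, Steps 2 and 3 take $O(m^2/t)$ time. In Step 4 we have $|\Gamma|=O(t^{57}\deg v)$ at each of at most $2m/t$ vertices. So it takes $O(m^2/t+t^{67}m)$ time. The total is $O(m^{2-1/68})$.

Consider any pair $(u,z)$. If all degrees in $I(u,z)$ are at most $t$, Step 1 serves it. Otherwise, among the vertices of $I(u,z)$ of degree above $t$, take those closest to $z$. Let $v$ be one of them of maximum degree. The pair is $t$-clear after $v$, so Step 2 serves it if $\deg v>t^9$.

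Suppose that $\deg v\le t^9$. By the choice of $v$, the pair is $t^9$-clear after each $a\in\pi_v(u)$. If some such $a$ has degree above $t^{57}$, Step 3 serves the pair. If not, the gate of $u$ at $v$ is $t^{57}$-small, and Step 4 serves it.

Hence $\hat e(z)\ge e(z)-1$. Since $\hat e(z)$ is a true distance from $z$, also $\hat e(z)\le e(z)$. \qed
\end{proof}

Taking vertices with the largest and the smallest $\hat e$, we get:

\begin{corollary}
In a weakly bridged graph, and in particular in a bridged or an $(\alpha_1,\Delta)$-metric graph, one can find vertices $x,y$ with $e(x)\ge diam(G)-1$ and $e(y)\le rad(G)+1$ in $O(m^{1.99})$ time.
\end{corollary}

\section{Concluding remarks}

Our results leave the following questions open.
\begin{itemize}
\item[1.] How far can Theorem~\ref{th:appr} be improved?
\begin{itemize}
\item[i)] We did not optimize the exponent. Is near-linear time possible?
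\item[ii)] Does it extend to all graphs with convex disks, and so to all $\alpha_1$-metric graphs? Lemma~\ref{lm:glue} already fails in $C_5$.
\item[iii)] Can a constant additive error be achieved in truly subquadratic time in all weakly modular graphs?
\end{itemize}
\item[2.] What else follows from bounded dimension?
\begin{itemize}
\item[iv)] Can $q^{O(q)}$ be replaced by $2^{O(q)}$ in Theorem~\ref{th:exact}?
\item[v)] In a tree, one set of two vertices meets every set $F(z)$. Does a weakly modular graph have such a set whose size is bounded in terms of its dimension?
\end{itemize}
\end{itemize}

\end{document}
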